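\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\p{\mathbb{P}}
\newcommand\F{\mathcal{F}}
\newcommand\Isom{\operatorname{Isom}}
\newcommand\val{\operatorname{val}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\Var{\operatorname{Var}}

\begin{document}

\title[The optimal expansion of the rate function at the drift]{Random walks on hyperbolic spaces: the optimal expansion of the rate function at the drift}
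\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a non-elementary random walk $z_n$ with a finite exponential moment on a geodesic Gromov-hyperbolic space. Aoun, Mathieu and Sert expanded the large deviation rate function of $\frac1n d(z_n,o)$ to second order at the drift. We prove that, under the same hypotheses, it has an expansion to third order. We also prove that this is best possible: the error divided by the cube of the increment can tend to zero arbitrarily slowly, even for the simple random walk on a free group. In particular, the rate function need not be analytic. The main tool is a summability theorem for the interactions between distant pieces of a two-sided martingale.
\end{abstract}
\maketitle

\section{Introduction}

Fix a geodesic Gromov-hyperbolic space $(X,d)$, a point $o\in X$ and a countably supported probability measure $\mu$ on $\Isom(X)$. If $g_1,g_2,\ldots$ are independent with law $\mu$, the points $z_n=g_1\cdots g_n o$ form a random walk on $X$. We assume throughout that $\mu$ is \emph{non-elementary}, meaning that two loxodromic isometries with disjoint fixed sets at infinity lie in the semigroup generated by its support. We also assume a \emph{finite exponential moment}: $\E[e^{\alpha d(z_1,o)}]<\infty$ for some $\alpha>0$. The space need not be proper or separable.

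The classical limit theorems hold for the distance $d(z_n,o)$. By subadditivity, $\frac1nd(z_n,o)$ converges almost surely to a constant $\ell_\mu$, the drift. The variables $(d(z_n,o)-n\ell_\mu)/\sqrt n$ converge in law to a Gaussian $\mathcal N(0,\sigma_\mu^2)$; see Benoist--Quint \cite{BQ}, Horbez \cite{horbez} and Mathieu--Sisto \cite{MS}. Boulanger--Mathieu--Sert--Sisto \cite[Theorem 1.1]{BMSS} proved a large deviation principle for $\frac1nd(z_n,o)$. Its rate function $I$ is convex, lower semicontinuous and vanishes only at $\ell_\mu$. Near that point, $I$ is dual to the limit Laplace transform
\[
\Lambda(\lambda)=\lim_{n\to\infty}\frac1n\log\E[e^{\lambda d(z_n,o)}].
\]

Much less is known about the regularity of $I$ and $\Lambda$. Whether $I$ is analytic was asked in \cite{SS}; see also \cite[Question C.1]{BMSS} and \cite{corso}. When a suitable transfer operator has a spectral gap, perturbation theory makes $\Lambda$ analytic near $0$. Gou\"ezel \cite{gouezel.gap} develops the spectral method on hyperbolic groups. The situation is similar for the related Manhattan curves. They are analytic for pairs of word metrics or of strongly hyperbolic metrics \cite{CT2}, while the general results for hyperbolic metrics \cite{CT1} and for the pressure of quasimorphisms \cite{CCCR} give $C^1$ regularity. In our generality, the best result we know of is due to Aoun--Mathieu--Sert \cite[Theorem 1.1]{AMS}, who proved by martingale methods that
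\begin{equation}\label{eq.AMS}
\Lambda(\lambda)=\ell_\mu\lambda+\frac{\sigma_\mu^2}{2}\lambda^2+o(\lambda^2)\qquad(\lambda\to0).
\end{equation}

We determine exactly how far this expansion can be continued. First, it always has one more term.

\begin{theorem}\label{thm.main}
For every countably supported non-elementary probability measure $\mu$ with a finite exponential moment on the isometry group of a geodesic Gromov-hyperbolic space, there is $\gamma_\mu\in\R$ such that
\[
\Lambda(\lambda)=\ell_\mu\lambda+\frac{\sigma_\mu^2}{2}\lambda^2+\frac{\gamma_\mu}{6}\lambda^3+o(|\lambda|^3)\qquad(\lambda\to0).
\]
\end{theorem}

\begin{corollary}[Expansion of the rate function]\label{cor.rate}
If in addition $\sigma_\mu>0$, then
\[
I(\ell_\mu+\lambda)=\frac{\lambda^2}{2\sigma_\mu^2}-\frac{\gamma_\mu\lambda^3}{6\sigma_\mu^6}+o(|\lambda|^3)\qquad(\lambda\to0).
\]
\end{corollary}

Second, these error terms cannot be improved. By a \emph{modulus} we mean a non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ that tends to $0$ at $0$.

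\begin{theorem}[Optimality]\label{thm.sharp}
Let $\omega$ be a modulus and let $\mu$ be the uniform measure on $\{a^{\pm1},b^{\pm1}\}$ in the free group $\mathrm F_2=\langle a,b\rangle$. There is an isometric action of $\mathrm F_2$ on a geodesic Gromov-hyperbolic space such that the orbit map is a quasi-isometric embedding, $\sigma_\mu>0$, and neither of the error terms in Theorem \ref{thm.main} and Corollary \ref{cor.rate} is $O(|\lambda|^3\omega(|\lambda|))$.
\end{theorem}

With $\omega(t)=1/\log(e+1/t)$, we get a rate function that is not $C^{3,\epsilon}$ near the drift for any $\epsilon>0$. The analyticity question therefore has a negative answer, even for a symmetric measure of finite support.

To prove Theorem \ref{thm.main}, we write $\Lambda$ as a sum over dyadic time scales. Dyadic decompositions controlled by Gromov products were used by Mathieu--Sisto \cite{MS} for the central limit theorem. At third order there is a new difficulty: a direct estimate allows each scale $2^j\leq\lambda^{-2}$ to contribute $O(|\lambda|^3)$, and the number of such scales is unbounded. Orthogonality only makes these contributions square summable, whereas we need them to be summable. We gain this by showing that the interaction at each scale can be used to bias the Gromov product seen from a well-chosen point of the trajectory. The biases add up over the scales. Hyperbolicity bounds their total, because distant increments typically move a Gromov product by a bounded amount only. Theorem \ref{thm.sharp} is proved by a Baire category argument.

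\begin{remark}
1. (\textit{The third coefficient}) We have $\gamma_\mu=\lim\frac1n\E[M_n^3]$ for a specific martingale $M_n$ at bounded distance from $d(z_n,o)-n\ell_\mu$; see Theorem \ref{thm.tech}.\\[3pt]
2. (\textit{Busemann cocycle}) Near $0$, the limit Laplace transform of the Busemann cocycle exists at every point of the horofunction compactification and equals $\Lambda$. This answers the question of \cite[\S4.5]{AMS} on independence of that point near $0$.\\[3pt]
3. (\textit{The degenerate case}) One has $\sigma_\mu>0$ as soon as the support of some $\mu^{\ast n}$ contains two elements with different translation lengths. If $\sigma_\mu=0$, then $I=\infty$ away from $\ell_\mu$. See \cite[Remark 1.2 and \S4.4]{AMS}.
\end{remark}

Section \ref{sec.mart} contains the summability theorem, which is purely probabilistic. Section \ref{sec.hyp} checks its hypotheses for random walks and proves a deviation inequality under exponential tilting. The results above are proved in Section \ref{sec.proof}, which ends with some questions. The letters $c,c',C$ denote positive constants, and $C$ may change from line to line.

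\section{Preliminaries on two-sided martingales}\label{sec.mart}

Let $(g_k)_{k\in\Z}$ be the coordinates of a product space with probability $\p=\mu^{\otimes\Z}$, and let $T$ be the shift, so that $g_k\circ T=g_{k+1}$. Intervals of indices consist of integers, and their length is their cardinality. For $A\subset\Z$, let $\F_A$ be the $\sigma$-algebra generated by $(g_k)_{k\in A}$ and put $\E_A=\E[\,\cdot\,|\F_A]$. Independence gives $\E_A\E_B=\E_{A\cap B}$.

A \emph{two-sided martingale} is a family of square integrable variables $Q_J$, indexed by the finite intervals, such that
\[
Q_\emptyset=0,\qquad Q_{J+1}=Q_J\circ T,\qquad \E_JQ_K=Q_J\quad\text{for }J\subset K.
\]
For a finite set $A$, put $Q_A=\E_AQ_K$, where $K$ is any finite interval containing $A$. The \emph{interaction} of two disjoint finite sets is
\[
R(A,B)=Q_{A\cup B}-Q_A-Q_B.
\]
It vanishes if $A$ or $B$ is empty, and for every $D\subset\Z$,
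\begin{equation}\label{eq.restrict}
\E_DR(A,B)=R(A\cap D,B\cap D).
\end{equation}
In particular, $\|R(A,B)\|_2$ increases with $A$ and $B$, and $\Theta^{(n)}=R((-n,0],(0,n])$ is a martingale in $n$. Suppose this martingale is bounded in $L^2$. We call its limit $\Theta$ the \emph{defect} of $Q$. The translates $\Theta_k=\Theta\circ T^k$ satisfy, for finite $A$,
\begin{equation}\label{eq.defect}
\E_A\Theta_k=R\big(A\cap(-\infty,k],\,A\cap(k,\infty)\big).
\end{equation}

For $0\leq i\leq j$, set
\[
A^-_{i,j}=(-2^j,-2^i],\qquad A^+_{i,j}=(2^i,2^j],\qquad r(i,j)=\|R(A^-_{i,j},A^+_{i,j})\|_2\leq\|\Theta\|_2.
\]

\begin{proposition}[Summability of interactions]\label{prop.sum}
Suppose that $\Theta=\theta+\zeta$, where $\theta$ is bounded and $\|\zeta-\E_{(-2^i,2^i]}\zeta\|_2=O(4^{-i})$. Then there is $C$ such that
\[
\sum_{i\geq0}r(i,i+m)\leq C(m+1)\qquad\text{for all }m\geq0.
\]
Consequently, the following sequence is summable:
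\begin{equation}\label{eq.eps}
\varepsilon_j=2^{-j/2}+\sum_{0\leq i<j}2^{(i-j)/2}\,r(i,j),\qquad j\geq0.
\end{equation}
\end{proposition}

We keep these hypotheses for the rest of the section and write $\theta_k=\theta\circ T^k$, $\zeta_k=\zeta\circ T^k$. The proof tests a bounded function against products of densities at different scales, as in the Riesz product proof of Sidon's theorem. Here we also let the site at which the function is evaluated be random.

A \emph{marking} of a finite interval $J$ is a family $f=(f_k)_{k\in J}$ of non-negative $\F_J$-measurable variables whose sum $\bar f$ satisfies $\E[\bar f]=1$ and $\E[\bar f^2]\leq2$. One may think of changing the probability by the density $\bar f$ and then picking the site $k$ with probability $f_k/\bar f$. Its \emph{value} is
\[
\val(f)=\sum_{k\in J}\E[f_k\theta_k]\in[-\|\theta\|_\infty,\|\theta\|_\infty].
\]
Let $t_i^+$ and $t_i^-$ be the supremum and the infimum of the values of markings of an interval of length $2^i$. By stationarity, the position of the interval is irrelevant. A marking extends by zero to a larger interval, so $t_i^+$ is non-decreasing and $t_i^-$ is non-increasing. Hence $w_i=t_i^+-t_i^-$ is non-decreasing, with values in $[0,2\|\theta\|_\infty]$.

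For a marking $f$ of $J$ and a finite set $A$ disjoint from $J$, define the centered variable
\[
V_{f,A}=\sum_{k\in J}\E_A[f_k\theta_k]-\val(f).
\]
We write $V^+$ and $V^-$ for the positive and negative parts of a variable $V$.

\begin{lemma}\label{lem.gain}
If $J\cup A\subset(-2^j,2^j]$, then
\[
\|V_{f,A}^+\|_2\leq2\big(t^+_{j+3}-\val(f)\big),\qquad \|V_{f,A}^-\|_2\leq2\big(\val(f)-t^-_{j+3}\big).
\]
\end{lemma}

\begin{proof}
Write $V=V_{f,A}$. Let $\varphi\geq0$ be $\F_A$-measurable with $\E[\varphi]=1$ and $\E[\varphi^2]\leq2$. Extend the family $(\varphi f_k)_{k\in J}$ by zero to $(-2^j,2^j]$. By independence, its sum $\varphi\bar f$ has mean $1$ and variance at most $3$.

Translate this family to four consecutive intervals of length $2^{j+1}$ and take the average of the four translates. The sum of the new family is the average of four independent copies of $\varphi\bar f$, so its variance is at most $3/4$. We have thus built a marking of an interval of length $2^{j+3}$, with value $\sum_k\E[\varphi f_k\theta_k]$. Therefore
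\[
t^-_{j+3}\leq\val(f)+\E[\varphi V]\leq t^+_{j+3}.
\]
Take $\varphi=(1+\psi)/(1+\E[\psi])$ with $\psi=V^+/\|V^+\|_2$, or $\psi=0$ if $V^+=0$. Then $\Var(\varphi)\leq1$, and $\E[\varphi V]=\|V^+\|_2/(1+\E[\psi])\geq\frac12\|V^+\|_2$. This proves the first inequality. Using $V^-$ in place of $V^+$ proves the second.
\end{proof}

For a well-placed short interval $J$, the variable $V_{f,A}$ hardly depends on $f$.

\begin{lemma}\label{lem.compare}
Let $14\leq i<j$, $A^\pm=A^\pm_{i,j}$ and $A=A^-\cup A^+$. There is an interval $J\subset(0,2^{i-1}]$ of length $2^{i-14}$ such that every marking $f$ of $J$ satisfies
\[
\|V_{f,A}-R(A^-,A^+)\|_2\leq\tfrac14\,r(i-2,j+1)+C2^{-i},
\]
where $C$ does not depend on $i$, $j$ or $f$.
\end{lemma}

\begin{proof}
We first choose $J$. With $K=(0,2^{i-1}]$, the definition of $R$ gives
\[
R(A,K)=R(A^-,K\cup A^+)+R(K,A^+)-R(A^-,A^+).
\]
In each of the three pairs on the right, both sets lie in $(-2^j,2^j]$, and at least $2^{i-1}$ integers separate the first from the second. A translate of the pair is thus contained in $(A^-_{i-2,j+1},A^+_{i-2,j+1})$. Hence $\|R(A,K)\|_2\leq3r(i-2,j+1)$.

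Cut $K$ into $2^{13}$ intervals $J$ of length $2^{i-14}$. By \eqref{eq.restrict}, the variables $R(A,J)$ are pairwise orthogonal and $\E[R(A,K)R(A,J)]=\|R(A,J)\|_2^2$. By Bessel's inequality, one of these intervals, say $J=(s,t]$, satisfies
\begin{equation}\label{eq.choice}
\|R(A,J)\|_2\leq3\cdot2^{-13/2}\,r(i-2,j+1).
\end{equation}

Let $f$ be a marking of $J$. Since $\bar f$ is independent of $\F_A$, the conditional Cauchy--Schwarz inequality gives
\begin{equation}\label{eq.CS}
\big\|\E_A[\bar f\,|Y|]\big\|_2\leq\sqrt2\,\|Y\|_2\qquad(Y\in L^2).
\end{equation}
For $k\in J$, expanding \eqref{eq.defect} yields
\begin{gather*}
\E_{A\cup J}\Theta_k=R(A^-,A^+)+\E_J\Theta_k+Y_k,\\
Y_k=R(A,J)-R(A^-,(s,k])-R((k,t],A^+).
\end{gather*}
Multiply by $f_k$, sum over $k$ and apply $\E_A$. The variables $f_k\E_J\Theta_k$ are independent of $\F_A$, so
\begin{equation}\label{eq.Thetapart}
\sum_k\E_A[f_k\Theta_k]=R(A^-,A^+)+\text{constant}+\sum_k\E_A[f_kY_k].
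\end{equation}
By \eqref{eq.restrict}, the last two terms of $Y_k$ are conditional expectations of $R(A,J)$ along monotone families of $\sigma$-algebras. Doob's inequality gives $\|\max_k|Y_k|\|_2\leq5\|R(A,J)\|_2$. By \eqref{eq.choice} and \eqref{eq.CS}, the last sum in \eqref{eq.Thetapart} has $L^2$ norm at most $\frac{15}{64}r(i-2,j+1)$.

It remains to subtract the contribution of $\zeta$. Put $\zeta'_k=\E_{(k-2^{i-1},k+2^{i-1}]}\zeta_k$. For $k\in J$, the product $f_k\zeta'_k$ is $\F_{(-2^i,2^i]}$-measurable, hence independent of $\F_A$. By \eqref{eq.CS}, the $L^2$ distance from $\sum_k\E_A[f_k\zeta_k]$ to a constant is at most $\sqrt2\sum_k\|\zeta_k-\zeta'_k\|_2\leq C2^{-i}$.

Thus $V_{f,A}-R(A^-,A^+)$ is within the claimed distance of a constant. Since it is centered, the constant may be taken to be $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.sum}]
Let $14\leq i<j$, and take $A^\pm$ and $J$ as in Lemma \ref{lem.compare}. Let $\eta$ be the bound in that lemma. Apply both lemmas to markings of $J$ whose values tend to $t^+_{i-14}$, and then to markings whose values tend to $t^-_{i-14}$. We obtain
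\begin{align*}
\|R(A^-,A^+)^+\|_2&\leq2(t^+_{j+3}-t^+_{i-14})+\eta,\\
\|R(A^-,A^+)^-\|_2&\leq2(t^-_{i-14}-t^-_{j+3})+\eta.
\end{align*}
Adding these gives
\[
r(i,j)\leq2(w_{j+3}-w_{i-14})+\tfrac12\,r(i-2,j+1)+C2^{-i}.
\]
This also holds for $i=j$, because $r(j,j)=0$.

Put $\Sigma_N(m)=\sum_{i=0}^Nr(i,i+m)$. Since $(w_i)$ is monotone and bounded, the sum of $w_{i+m+3}-w_{i-14}$ over $i\geq14$ is at most $2(m+17)\|\theta\|_\infty$. The terms with $i<14$ contribute at most $14\|\Theta\|_2$. Hence
\[
\Sigma_N(m)\leq C(m+1)+\tfrac12\Sigma_N(m+3),
\]
with $C$ independent of $N$ and $m$. As $\Sigma_N\leq(N+1)\|\Theta\|_2$, iteration gives
\[
\Sigma_N(m)\leq C\sum_{k\geq0}2^{-k}(m+3k+1).
\]
Letting $N\to\infty$ proves the first assertion. The second follows because $\sum_m2^{-m/2}(m+1)<\infty$.
\end{proof}

\section{Random walks on hyperbolic spaces}\label{sec.hyp}

\subsection{Preliminaries on hyperbolic spaces}
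Write $(x|y)=\frac12(d(x,o)+d(y,o)-d(x,y))$ and $\kappa(g)=d(go,o)$. Hyperbolicity means that, for some $\delta\geq0$ and every choice of base point,
\begin{equation}\label{eq.hyp}
(x|y)\geq\min\{(x|z),(z|y)\}-\delta\qquad(x,y,z\in X).
\end{equation}
Identify $x\in X$ with the function $d(x,\cdot)-d(x,o)$. The horofunction compactification $\overline X^h$ is the closure of these functions under pointwise convergence. The Busemann cocycle $\sigma(g,x)$ is the value of $x\in\overline X^h$ at $g^{-1}o$. For isometries $g,h$ and $x\in X$, the definitions give
\begin{equation}\label{eq.identities}
\begin{gathered}
\kappa(gh)=\sigma(g,ho)+\kappa(h),\qquad \sigma(g,x)=\kappa(g)-2(g^{-1}o|x),\\
(go|gx)=\kappa(g)-(g^{-1}o|x).
\end{gathered}
\end{equation}
Let $\Gamma$ be the group generated by the support of $\mu$. It is countable, so for each $x\in\overline X^h$ there is a sequence $x_k\in X$ with $\sigma(g,x_k)\to\sigma(g,x)$ for all $g\in\Gamma$.

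\subsection{Random walks}
We use the two-sided sequence of Section \ref{sec.mart}. Put $g_{s,t}=g_{s+1}\cdots g_t$ for $s\leq t$, and $z_n=g_{0,n}o$, $z_{-n}=g_{-n,0}^{-1}o$ for $n\geq0$. The process $(z_{-n})_{n\geq0}$ is independent of $(z_n)_{n\geq0}$. It is driven by the image $\check\mu$ of $\mu$ under inversion, which satisfies the same hypotheses as $\mu$.

\begin{lemma}\label{lem.input}
There are $c,C>0$ such that, for all $n\geq0$, $x\in X$ and $t\in\R$,
\begin{align}
\p\big((x|z_n)\geq t\big)&\leq Ce^{-ct},\label{eq.dev}\\
\p\big((z_n|g_{0,n}x)\leq cn\big)&\leq Ce^{-cn}.\label{eq.shadow}
\end{align}
The same bounds hold for the walk driven by $\check\mu$.
\end{lemma}

\begin{proof}
The first bound is \cite[Proposition 2.12]{BMSS}. By \cite[Theorem 1.1]{gouezel}, there is $a>0$ with $\p(\kappa(g_{0,n})\leq an)\leq e^{-an}$ for all $n$. If $(z_n|g_{0,n}x)\leq an/2$, then \eqref{eq.identities} shows that $\kappa(g_{0,n})\leq an$ or $(g_{0,n}^{-1}o|x)\geq an/2$. Apply \eqref{eq.dev} to $\check\mu$ and decrease $c$.
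\end{proof}

We fix this constant $c$ until the end of the section.

\subsubsection{A two-sided martingale decomposition}
The Benoist--Quint martingale \cite{BQ} used in \cite{AMS} is adapted to one direction of time, and we need both. We use a biharmonic representative of $\kappa$, an idea due to Bj\"orklund--Hartnick \cite{BH} in the case of quasimorphisms.

\begin{lemma}\label{lem.Q}
There are a two-sided martingale $Q$ and a constant $C$ such that
\[
|Q_{(s,t]}-\kappa(g_{s,t})+(t-s)\ell_\mu|\leq C\qquad\text{for all }s\leq t.
\]
\end{lemma}

\begin{proof}
Let $a_n=\E[\kappa(g_{0,n})]$. By \eqref{eq.identities} and \eqref{eq.dev}, both $\E[\kappa(hg_{0,n})]$ and $\E[\kappa(g_{-n,0}h)]$ are within a constant of $\kappa(h)+a_n$, uniformly in $h\in\Gamma$ and $n$. In particular $|a_{n+m}-a_n-a_m|\leq C$, whence $|a_n-n\ell_\mu|\leq C$. So the functions
\[
u_{p,q}(g)=\E[\kappa(g_{-p,0}\,g\,g_{0,q})]-(p+q)\ell_\mu
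\]
are at uniformly bounded distance from $\kappa$ on $\Gamma$. They satisfy
\[
\int u_{p,q}(hg)\,d\mu(h)=u_{p+1,q}(g)+\ell_\mu,\qquad\int u_{p,q}(gh)\,d\mu(h)=u_{p,q+1}(g)+\ell_\mu.
\]
Let $u$ be a pointwise limit on $\Gamma$ of a subsequence of $N^{-2}\sum_{0\leq p,q<N}u_{p,q}$. Then $u-\kappa$ is bounded. By dominated convergence,
\[
\int u(hg)\,d\mu(h)=\int u(gh)\,d\mu(h)=u(g)+\ell_\mu.
\]
Now set $Q_{(s,t]}=u(g_{s,t})-u(\mathrm{id})-(t-s)\ell_\mu$.
\end{proof}

We fix such a $Q$. The differences of the martingale $M_n=Q_{(0,n]}$ are bounded in absolute value by $\kappa(g_n)+C$. Successive conditioning and the inequality $e^y\leq1+y+y^2e^{|y|}$ give $t_0>0$ such that, for all $n$,
\begin{equation}\label{eq.moments}
\E[e^{tM_n}]\leq e^{Ct^2n}\quad(|t|\leq t_0),\qquad\|M_n\|_4\leq C\sqrt n.
\end{equation}
The second bound follows from the first with $t=\pm t_0/\sqrt n$. Next, \eqref{eq.identities} gives
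\begin{equation}\label{eq.Thetan}
|\Theta^{(n)}+2(z_{-n}|z_n)|\leq C.
\end{equation}
By \eqref{eq.dev}, the variables $|\Theta^{(n)}|$ have a uniformly bounded exponential moment. Hence the defect $\Theta$ exists and has an exponential moment.

\begin{lemma}\label{lem.local}
The defect of $Q$ satisfies the hypothesis of Proposition \ref{prop.sum}.
\end{lemma}

\begin{proof}
Put $p_k=(z_{-2^k}|z_{2^k})$. Let $B_k$ be the event that at least one of the inequalities
\[
(z_{2^k}|z_{2^{k+1}})>c2^k,\qquad(z_{-2^k}|z_{-2^{k+1}})>c2^k,\qquad p_k<c2^k-3\delta
\]
fails. By Lemma \ref{lem.input} and independence, $\p(B_k)\leq Ce^{-c'2^k}$. Let $\tau\geq0$ be the least integer such that no $B_k$ with $k\geq\tau$ occurs. Then $\p(\tau>i)\leq Ce^{-c'2^i}$. We take $\zeta=-2p_\tau$.

Let $\tau\leq k<l$. Since $p_k\geq0$, we have $c2^k>3\delta$, and so $c2^{k+1}-\delta\geq c2^k$. A descending induction on $k$ using \eqref{eq.hyp} then gives
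\[
(z_{2^k}|z_{2^l})\geq c2^k-\delta,\qquad(z_{-2^k}|z_{-2^l})\geq c2^k-\delta.
\]
Applying \eqref{eq.hyp} twice, we get
\[
p_l\geq\min\{c2^k-\delta,p_k\}-2\delta,\qquad p_k\geq\min\{c2^k-\delta,p_l\}-2\delta.
\]
As $p_k<c2^k-3\delta$, these force $|p_l-p_k|\leq2\delta$. By \eqref{eq.Thetan} and almost sure martingale convergence, $\Theta-\zeta$ is bounded. In particular $\zeta\in L^4$.

Let $\tau_i$ be the least $k\in[0,i]$ such that none of $B_k,\ldots,B_{i-1}$ occurs. Then $p_{\tau_i}$ is $\F_{(-2^i,2^i]}$-measurable and equals $p_\tau$ on $\{\tau\leq i\}$. Also $\|p_{\tau_i}\|_4\leq\sum_{k\leq i}\|p_k\|_4\leq C(i+1)$. Therefore
\[
\|\zeta-\E_{(-2^i,2^i]}\zeta\|_2\leq\|\zeta+2p_{\tau_i}\|_2\leq C(i+1)\,\p(\tau>i)^{1/4}=O(4^{-i}).\qedhere
\]
\end{proof}

\subsubsection{Deviation estimates under exponential tilting}
For small $\lambda$, let $\p_{\lambda,n}$ be the probability whose density is proportional to $e^{\lambda\kappa(g_{0,n})}$. The bound \eqref{eq.dev} survives this change of measure, uniformly in $n$.

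\begin{proposition}\label{prop.tilt}
There are $\lambda_0,\beta,C>0$ such that $\int e^{\beta(x|z_n)}\,d\p_{\lambda,n}\leq C$ for all $|\lambda|\leq\lambda_0$, $n\geq0$ and $x\in X$.
\end{proposition}

\begin{proof}
Let $k\geq1$, $m=\min\{k,n\}$ and $B=\{(x|z_n)\geq ck\}$. We claim that
\[
\p(B\,|\,\F_{(m,n]})\leq Ce^{-c'k}.
\]
For $k\geq n$ this follows from \eqref{eq.dev}. For $k<n$, \eqref{eq.hyp} shows that on $B$ we have $(z_k|z_n)\leq ck$ or $(x|z_k)\geq ck-\delta$. Since $z_n=g_{0,k}(g_{k,n}o)$, Lemma \ref{lem.input} bounds the conditional probabilities of both events.

The sum $W=\sum_{i=1}^m\kappa(g_i)$ is independent of $\F_{(m,n]}$ and bounds $|\kappa(g_{0,n})-\kappa(g_{m,n})|$. The conditional Cauchy--Schwarz inequality and Jensen's inequality give, respectively,
\begin{align*}
\E[e^{\lambda\kappa(g_{0,n})}1_B]&\leq\E[e^{\lambda\kappa(g_{m,n})}]\;\E[e^{2|\lambda|\kappa(g_1)}]^{k/2}\;Ce^{-c'k/2},\\
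\E[e^{\lambda\kappa(g_{0,n})}]&\geq\E[e^{\lambda\kappa(g_{m,n})}]\;e^{-k|\lambda|\E[\kappa(g_1)]}.
\end{align*}
If $\lambda_0$ is small enough, we get $\p_{\lambda,n}(B)\leq Ce^{-c'k/4}$ for every $k$. This proves the proposition.
\end{proof}

\begin{corollary}\label{cor.finite}
There are $\lambda_1,C>0$ such that, for all $|\lambda|\leq\lambda_1$, $n\geq0$ and $x\in\overline X^h$,
\[
\big|\log\E[e^{\lambda\sigma(g_{0,n},x)}]-n\Lambda(\lambda)\big|\leq C|\lambda|.
\]
\end{corollary}

\begin{proof}
Let $Y=\kappa(g_{0,n})-\sigma(g_{0,n},x)\geq0$ and $b_n=\log\E[e^{\lambda\kappa(g_{0,n})}]$. For $x\in X$, Proposition \ref{prop.tilt} applied to $\check\mu$ and \eqref{eq.identities} give $\int e^{\beta Y/2}\,d\p_{\lambda,n}\leq C$. Fatou's lemma extends this to $x\in\overline X^h$. For $|\lambda|\leq\min\{\lambda_0,\beta/2\}$, Jensen's inequality now yields
\[
\big|\log\E[e^{\lambda\sigma(g_{0,n},x)}]-b_n\big|=\Big|\log\int e^{-\lambda Y}\,d\p_{\lambda,n}\Big|\leq C|\lambda|.
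\]
Use this with $x=g_{n,n+m}o$, conditionally on $\F_{(n,n+m]}$. The first identity in \eqref{eq.identities} gives $|b_{n+m}-b_n-b_m|\leq C|\lambda|$. Hence $|b_n-n\Lambda(\lambda)|\leq C|\lambda|$, and the result follows.
\end{proof}

\section{Proofs of the main results}\label{sec.proof}

\subsection{Statement for the Busemann cocycle}
Theorem \ref{thm.main} is the case $x=o$ of the following statement. Recall that $M_n=Q_{(0,n]}$ comes from Lemma \ref{lem.Q}.

\begin{theorem}\label{thm.tech}
Under the hypotheses of Theorem \ref{thm.main}, the limit $\gamma_\mu=\lim_n\frac1n\E[M_n^3]$ exists in $\R$. For $|\lambda|\leq\lambda_1$, the sequence $\frac1n\log\E[e^{\lambda\sigma(g_{0,n},x)}]$ converges to $\Lambda(\lambda)$ uniformly in $x\in\overline X^h$, and
\[
\Lambda(\lambda)=\ell_\mu\lambda+\frac{\sigma_\mu^2}{2}\lambda^2+\frac{\gamma_\mu}{6}\lambda^3+o(|\lambda|^3).
\]
\end{theorem}

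The uniform convergence is contained in Corollary \ref{cor.finite}. For the other assertions, put
\[
F_n(\lambda)=\log\E[e^{\lambda M_n}]\geq0,\qquad D_j=F_{2^{j+1}}-2F_{2^j}.
\]
These functions are analytic near $0$. By Lemma \ref{lem.Q} and Corollary \ref{cor.finite}, $F_n(\lambda)$ is within $C|\lambda|$ of $n(\Lambda(\lambda)-\ell_\mu\lambda)$. So, for $|\lambda|\leq\lambda_1$,
\begin{equation}\label{eq.series}
\Lambda(\lambda)-\ell_\mu\lambda=F_1(\lambda)+\sum_{j\geq0}2^{-j-1}D_j(\lambda),\qquad|D_j(\lambda)|\leq C|\lambda|.
\end{equation}
The bound in \eqref{eq.series} will handle the scales $2^j$ much larger than $\lambda^{-2}$.

\subsection{The contribution of one scale}
Let $v_j=\|\Theta^{(2^j)}\|_2^2\leq\|\Theta\|_2^2$. Define $\varepsilon_j$ by \eqref{eq.eps}. By Lemma \ref{lem.local} and Proposition \ref{prop.sum}, $\sum_j\varepsilon_j<\infty$.

\begin{proposition}\label{prop.scale}
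For each $L\geq1$ there are $C_L,\lambda_L'>0$ such that, if $|\lambda|\leq\lambda_L'$ and $2^j\lambda^2\leq L$, then
\[
\big|D_j(\lambda)-\tfrac12v_j\lambda^2\big|\leq C_L\,2^j\varepsilon_j\,|\lambda|^3.
\]
\end{proposition}

\begin{proof}
Constants in this proof may depend on $L$, but not on $j$ or $\lambda$. Put $n=2^j$, and consider the independent densities
\[
\rho_-=e^{\lambda Q_{(-n,0]}-F_n(\lambda)},\qquad\rho_+=e^{\lambda Q_{(0,n]}-F_n(\lambda)}.
\]
Then $e^{D_j(\lambda)}=\E[\rho_-\rho_+e^{\lambda\Theta^{(n)}}]$.

For $1\leq m\leq n$, \eqref{eq.defect} gives $Q_{(0,n]}-Q_{(m,n]}=M_m+\E_{(0,n]}\Theta_m$. This has $L^4$ norm at most $C\sqrt m$. From $|e^a-e^b|\leq|a-b|(e^a+e^b)$, \eqref{eq.moments} and $n\lambda^2\leq L$, we deduce that
\[
\|\rho_+-\E_{(m,n]}\rho_+\|_2\leq\|e^{\lambda Q_{(0,n]}}-e^{\lambda Q_{(m,n]}}\|_2\leq C|\lambda|\sqrt m.
\]
The same argument applies to $\rho_-$. Thus
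\begin{equation}\label{eq.rho}
\|\rho_\pm-\E_{A^\pm_{i,j}}\rho_\pm\|_2\leq C|\lambda|2^{i/2}\qquad(0\leq i\leq j).
\end{equation}
For $i=j$ this reads $\|\rho_\pm-1\|_2\leq C|\lambda|\sqrt n$. Hence also $\|\rho_-\rho_+-1\|_2\leq C|\lambda|\sqrt n\leq C$.

By the uniform exponential moment of $\Theta^{(n)}$, the variable $e^{\lambda\Theta^{(n)}}$ differs from $1+\lambda\Theta^{(n)}+\frac12\lambda^2(\Theta^{(n)})^2$ by $O(|\lambda|^3)$ in $L^2$. Therefore
\begin{equation}\label{eq.taylor}
e^{D_j(\lambda)}=1+\lambda\E[\rho_-\rho_+\Theta^{(n)}]+\tfrac12v_j\lambda^2+O(|\lambda|^3\sqrt n).
\end{equation}

We turn to the linear term. Since $\E_{(-n,0]}\Theta=\E_{(0,n]}\Theta=0$, we have $\E[\rho_-\rho_+\Theta^{(n)}]=\E[h\Theta]$ with $h=(\rho_--1)(\rho_+-1)$. Put
\[
h_i=(\E_{A^-_{i,j}}\rho_--1)(\E_{A^+_{i,j}}\rho_+-1).
\]
Then $h_j=0$. By \eqref{eq.rho} and independence, $\|h-h_i\|_2\leq C\lambda^22^{(i+j)/2}$. The difference $h_i-h_{i+1}$ depends only on the coordinates in $A^-_{i,j}\cup A^+_{i,j}$. By \eqref{eq.defect}, the conditional expectation of $\Theta$ given these coordinates has $L^2$ norm $r(i,j)$. So
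\[
|\E[h\Theta]|\leq\|h-h_0\|_2\|\Theta\|_2+\sum_{i<j}\|h_i-h_{i+1}\|_2\,r(i,j)\leq C\lambda^22^j\varepsilon_j.
\]

As $2^j\varepsilon_j\geq\sqrt n\geq1$, \eqref{eq.taylor} becomes $e^{D_j(\lambda)}=1+y$ with $y=\frac12v_j\lambda^2+O(2^j\varepsilon_j|\lambda|^3)$. The sequence $\varepsilon_j$ is bounded, so $2^j\varepsilon_j|\lambda|^3=O(|\lambda|)$. Hence $y=O(|\lambda|)$ and $y^2=O(2^j\varepsilon_j|\lambda|^3)$. Taking logarithms finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm.tech}}
Let $c_j=D_j'''(0)$. Letting $\lambda\to0$ in Proposition \ref{prop.scale} with $L=1$ shows that $|c_j|\leq6C_12^j\varepsilon_j$, and that
\[
\Delta_j(\lambda):=D_j(\lambda)-\tfrac12v_j\lambda^2-\tfrac16c_j\lambda^3=o(|\lambda|^3)
\]
for each fixed $j$. In particular, the series
\[
v=F_1''(0)+\sum_j2^{-j-1}v_j,\qquad\gamma=F_1'''(0)+\sum_j2^{-j-1}c_j
\]
converge absolutely.

Fix $L\geq1$, and split $\sum_j2^{-j}|\Delta_j(\lambda)|/|\lambda|^3$ according to whether $2^j\lambda^2\leq L$. The terms with $2^j\lambda^2\leq L$ are bounded by $(C_L+C_1)\varepsilon_j$. Their sum tends to $0$ with $\lambda$, by dominated convergence. By \eqref{eq.series}, the remaining terms add up to at most
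\[
\sum_{2^j\lambda^2>L}\big(C2^{-j}\lambda^{-2}+C_1\varepsilon_j\big)\leq\frac{2C}{L}+o(1),
\]
where $C$ does not depend on $L$. Since $L$ is arbitrary, \eqref{eq.series} gives
\[
\Lambda(\lambda)=\ell_\mu\lambda+\tfrac12v\lambda^2+\tfrac16\gamma\lambda^3+o(|\lambda|^3).
\]
Comparison with \eqref{eq.AMS} shows that $v=\sigma_\mu^2$.

It remains to prove that $k(n):=\E[M_n^3]=F_n'''(0)$ satisfies $k(n)/n\to\gamma$. Along powers of $2$, this is the definition of $\gamma$. In general, write $Q_{(-m,n]}=Q_{(-m,0]}+Q_{(0,n]}+\E_{(-m,n]}\Theta$ and expand the cube. By \eqref{eq.defect} and \eqref{eq.moments},
\[
k(m+n)-k(m)-k(n)=6\E[\Theta\,Q_{(-m,0]}Q_{(0,n]}]+O(\sqrt{m+n}).
\]
Replacing $\Theta$ by $\Theta^{(N)}$ changes the expectation by at most $C\sqrt{mn}\,\|\Theta-\Theta^{(N)}\|_2$. After this replacement, conditioning on $\F_{(-N,N]}$ bounds it by $CN$. So the right side is $o(m+n)$.

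Now write $n=2^j+m$ with $0\leq m<n/2$. For each $\epsilon>0$ we get $|k(n)-\gamma n|\leq|k(m)-\gamma m|+\epsilon n+C_\epsilon$. Iterating gives $|k(n)-\gamma n|\leq2\epsilon n+C_\epsilon(1+\log_2n)$, as required.\qed

\subsection{Proof of Corollary \ref{cor.rate}}\label{subsec.cor}
We record the duality with an explicit error term, as it will be used in both directions. Write $f^*(x)=\sup_t(xt-f(t))$.

\begin{lemma}\label{lem.legendre}
Let $f:\R\to(-\infty,\infty]$ be convex. Suppose that $f(t)=\frac a2t^2+\frac b6t^3+O(|t|^3\omega(|t|))$ near $0$, with $a>0$ and $\omega$ a modulus. Then, near $0$,
\[
f^*(x)=\frac{x^2}{2a}-\frac{bx^3}{6a^3}+O\big(|x|^3\omega(4|x|/a)+x^4\big).
\]
\end{lemma}

\begin{proof}
Clearly $f^*(0)=0$. For small $x\neq0$, the concave function $t\mapsto xt-f(t)$ vanishes at $0$ and is negative at $\pm4|x|/a$. We may therefore take the supremum over $|t|\leq4|x|/a$. There, replacing $f$ by its cubic part costs $O(|x|^3\omega(4|x|/a))$. With $t=x/a+s$,
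\[
xt-\frac a2t^2-\frac b6t^3=\frac{x^2}{2a}-\frac{bx^3}{6a^3}-\frac a2s^2+O(x^2|s|).
\]
The sum of the last two terms vanishes at $s=0$ and is bounded above by $Cx^4$.
\end{proof}

Extend $I$ by $\infty$ on $(-\infty,0)$. Varadhan's lemma \cite[Theorem 4.3.1]{DZ} gives $I^*(\lambda)=\Lambda(\lambda)$ whenever $\Lambda(2\lambda)<\infty$, hence near $0$. Since $I$ is convex and lower semicontinuous, $I^{**}=I$. So $f(\lambda)=I^*(\lambda)-\ell_\mu\lambda$ has $f^*(x)=I(\ell_\mu+x)$. Any $o(|\lambda|^3)$ error is $O(|\lambda|^3\omega(|\lambda|))$ for some modulus $\omega$. The corollary now follows from Theorem \ref{thm.main} and Lemma \ref{lem.legendre}.\qed

\subsection{Proof of Theorem \ref{thm.sharp}}
Say that a function $f$ \emph{admits} the modulus $\omega$ if $f(\lambda)=p(\lambda)+O(|\lambda|^3\omega(|\lambda|))$ near $0$, for some polynomial $p$ of degree at most $3$. We first find a pressure function that does not admit $\omega$, and then realize it geometrically.

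\subsubsection{A generic pressure function}
We use interactions of the type studied by Ruelle \cite{ruelle}. Let $\mathcal B$ be the set of real functions $\Phi$ on non-empty words in $\{0,1\}$ that are invariant under reversal of words and satisfy
\[
\|\Phi\|:=\sum_{k\geq1}k\max_{|u|=k}|\Phi(u)|\leq\tfrac12.
\]
It is a complete metric space. For $\Phi\in\mathcal B$, put
\[
H_\Phi(\xi_1\cdots\xi_m)=\sum_{i=1}^m\xi_i+\sum_{1\leq i\leq j\leq m}\Phi(\xi_i\cdots\xi_j).
\]
The terms of the second sum that involve a given position have total absolute value at most $\frac12$. So $H_\Phi$ is additive under concatenation up to an error of $\frac12$.

Let the $\xi_i$ be independent Bernoulli variables of mean $\frac13$. By almost additivity, there is a function $P_\Phi$ such that, for all $m$ and $\lambda$,
\begin{equation}\label{eq.pressure}
\big|\log\E[e^{\lambda H_\Phi(\xi_1\cdots\xi_m)}]-mP_\Phi(\lambda)\big|\leq|\lambda|/2.
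\end{equation}
Moreover,
\begin{equation}\label{eq.Plip}
|P_\Phi(\lambda)-P_{\Phi'}(\lambda)|\leq|\lambda|\sum_{k\geq1}\max_{|u|=k}|\Phi(u)-\Phi'(u)|.
\end{equation}
The proof below exploits the absence of the factor $k$ in \eqref{eq.Plip}.

\begin{proposition}\label{prop.baire}
For every modulus $\omega$, the set of $\Phi\in\mathcal B$ such that $P_\Phi$ admits $\omega$ is meagre.
\end{proposition}

\begin{proof}
This set is the union over $N\geq1$ of the sets $\mathcal E_N$ of those $\Phi$ for which some polynomial $p_\Phi$ of degree at most $3$ satisfies
\[
|P_\Phi(\lambda)-p_\Phi(\lambda)|\leq N|\lambda|^3\omega(|\lambda|)\qquad(|\lambda|\leq1/N).
\]
Such a polynomial is unique. Suppose that $\Phi_k\in\mathcal E_N$, $\Phi\in\mathcal B$ and $P_{\Phi_k}\to P_\Phi$ uniformly on $[-1,1]$. The polynomials $p_{\Phi_k}$ are then uniformly bounded on $[-1/N,1/N]$, and each of their limit points satisfies the displayed inequality for $\Phi$. Therefore
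\begin{equation}\label{eq.closed}
\Phi\in\mathcal E_N\qquad\text{and}\qquad p_{\Phi_k}\to p_\Phi.
\end{equation}
In particular, $\mathcal E_N$ is closed by \eqref{eq.Plip}.

Suppose that $\mathcal E_N$ has non-empty interior. This interior contains a finitely supported $\Phi$ with $\|\Phi\|<\frac12$. Let $W_m$ be $H_\Phi(\xi_1\cdots\xi_m)$ minus its mean. By the central limit theorem for finitely dependent stationary sequences, $\E[W_m^2]/m$ has a limit $s^2$ and $W_m/\sqrt m\to\mathcal N(0,s^2)$ in law. Together, these imply that $W_m^2/m$ is uniformly integrable. Changing one $\xi_i$ from $0$ to $1$ raises $W_m$ by at least $\frac12$, so $\Cov(W_m,\xi_i)\geq\frac12\Var(\xi_i)$. Bessel's inequality then gives $s>0$.

View $W_k$ as a function on words of length $k$. Let $\chi_k$ be the indicator of the set of words of length $k$ on which $W_k^2>ks^2$. It is invariant under reversal, and $\|\chi_k/k\|\leq1$. So there is $\epsilon_0>0$ such that
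\[
\Phi_{k,\epsilon}:=\Phi+\epsilon\chi_k/k\in\mathcal E_N\qquad\text{for all }k\geq1\text{ and }|\epsilon|\leq\epsilon_0.
\]
Put $q_k(\epsilon)=p_{\Phi_{k,\epsilon}}'''(0)$. By \eqref{eq.Plip} and \eqref{eq.closed},
\begin{equation}\label{eq.constant}
q_k(\epsilon)\underset{k\to\infty}{\longrightarrow}p_\Phi'''(0)\qquad\text{for every }|\epsilon|\leq\epsilon_0.
\end{equation}

We now compute $q_k$ in another way. For a finitely supported interaction, the pressure is the logarithm of the Perron eigenvalue of a primitive transfer matrix that depends analytically on $\lambda$. It is thus analytic, and the normalized logarithms in \eqref{eq.pressure} converge to it uniformly on a complex neighborhood of $0$. Differentiating three times gives
\[
q_k(\epsilon)=\lim_{m\to\infty}\frac1m\E\Big[\Big(W_m+\frac\epsilon k\sum_{i=0}^{m-k}\bar\chi_{k,i}\Big)^3\Big],
\]
where $\bar\chi_{k,i}$ is $\chi_k(\xi_{i+1}\cdots\xi_{i+k})$ minus its mean. So $q_k$ is a polynomial of degree at most $3$, and
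\[
q_k'(0)=\lim_{m\to\infty}\frac3{km}\sum_{i=0}^{m-k}\E[\bar\chi_{k,i}W_m^2].
\]

Fix $i$ and split the centered summands of $W_m$ into three groups, writing $W_m=W'+Y+Z$. Here $W'$ collects the terms supported in the window $(i,i+k]$, $Z$ those supported outside it, and $Y$ the others. The variable $Y$ is bounded, and $Z$ is independent of $(W',\bar\chi_{k,i})$. Hence
\[
\E[\bar\chi_{k,i}Z^2]=\E[\bar\chi_{k,i}W'Z]=0,\qquad\E[\bar\chi_{k,i}(2W'Y+Y^2)]=O(\sqrt k).
\]
Also $\E[\bar\chi_{k,i}YZ]=O(1)$, since all but boundedly many summands of $Z$ are independent of $\bar\chi_{k,i}Y$. All these constants depend only on $\Phi$. If $G$ is a standard Gaussian variable, it follows that
\[
q_k'(0)=3\Cov(\chi_k,W_k^2/k)+O(k^{-1/2})\longrightarrow3s^2\,\E[(G^2-1)1_{G^2>1}]>0.
\]
But \eqref{eq.constant} forces $q_k'(0)\to0$, because the degrees are bounded. This contradiction shows that $\mathcal E_N$ is nowhere dense.
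\end{proof}

\subsubsection{Construction of the space}
Fix $\Phi\in\mathcal B$. For a reduced word $w=s_1\cdots s_m$ in $\mathrm F_2$, let $\xi(w)$ be the binary word of length $m-1$ whose $i$-th letter is $1$ exactly when $s_i=s_{i+1}$. Put
\[
|w|_\Phi=|w|+H_\Phi(\xi(w)),\qquad|\mathrm{id}|_\Phi=0.
\]
Then $\frac12|w|\leq|w|_\Phi\leq\frac52|w|$. Reversal invariance gives $|w^{-1}|_\Phi=|w|_\Phi$. If a product $uv$ of non-empty words is reduced, then $\xi(uv)$ consists of $\xi(u)$ and $\xi(v)$ with one letter between them. Hence, for every reduced product,
\begin{equation}\label{eq.concat}
\big||uv|_\Phi-|u|_\Phi-|v|_\Phi\big|\leq2.
\end{equation}

Define $d(g,h)=|g^{-1}h|_\Phi+6$ for $g\neq h$, and $d(g,g)=0$. This function is symmetric and left-invariant. Let $g\wedge h$ be the longest common prefix of $g$ and $h$. Three applications of \eqref{eq.concat} show that the Gromov product at $\mathrm{id}$ satisfies
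\[
|g\wedge h|_\Phi\leq(g|h)\leq|g\wedge h|_\Phi+6
\]
when $g$, $h$ and $\mathrm{id}$ are distinct. The same bounds are immediate in the other cases. In particular Gromov products are non-negative, so $d$ is a metric. For any third element $k$, one of $g\wedge k$ and $k\wedge h$ is a prefix of $g\wedge h$. With \eqref{eq.concat}, this gives \eqref{eq.hyp} with $\delta=8$.

Let $X$ be the injective hull of $(\mathrm F_2,d)$. The injective hull of a hyperbolic metric space is geodesic and hyperbolic, it contains the space isometrically, and isometries extend to it uniquely \cite[Proposition 1.3 and Theorem 3.3]{lang}. So $\mathrm F_2$ acts on $X$ by isometries. With $o=\mathrm{id}$, the orbit map is bi-Lipschitz for the word metric. Thus $a$ and $b$ are independent loxodromic isometries and $\mu$ is non-elementary. The support of $\mu^{\ast2}$ contains $\mathrm{id}$ and $a^2$, so $\sigma_\mu>0$.

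\subsubsection{End of the proof}
Let $\Lambda_0$ be the limit Laplace transform of the word length $|g_{0,n}|$. At an end of the Cayley tree, the Busemann cocycle of the walk is a sum of independent signs, each positive with probability $\frac34$. By Corollary \ref{cor.finite}, $\Lambda_0(t)=\log(\frac34e^t+\frac14e^{-t})$ near $0$. This function has an analytic inverse near $0$.

Given $|g_{0,n}|=m\geq1$, the element $g_{0,n}$ is uniform among reduced words of length $m$. The letters of $\xi(g_{0,n})$ are then independent Bernoulli variables of mean $\frac13$. By \eqref{eq.pressure}, the walk on $X$ satisfies
\begin{equation}\label{eq.compose}
\Lambda(\lambda)=\Lambda_0\big(\lambda+P_\Phi(\lambda)\big).
\end{equation}

Given $\omega$, put $\tilde\omega(t)=\omega(\sqrt t)+t$. By Proposition \ref{prop.baire} and Baire's theorem, we can choose $\Phi$ such that $P_\Phi$ does not admit $\tilde\omega$. Since $\tilde\omega(t)\geq t$, admitting $\tilde\omega$ is preserved by composition with the analytic function $\Lambda_0^{-1}$. By \eqref{eq.compose}, $\Lambda$ does not admit $\tilde\omega$, and so does not admit $\omega$.

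Finally, suppose that the error term in Corollary \ref{cor.rate} were $O(|\lambda|^3\omega(|\lambda|))$. Apply Lemma \ref{lem.legendre} to $I(\ell_\mu+\cdot)$, and recall that $I^*=\Lambda$ near $0$. Then $\Lambda$ would admit the modulus $t\mapsto\omega(4\sigma_\mu^2t)+t$. This is at most $\tilde\omega(t)$ for small $t$, a contradiction.\qed

\subsection{Concluding remarks and questions}

\subsubsection{Regularity away from the drift}
Theorem \ref{thm.main} is an expansion at one point. The proof of Proposition \ref{prop.sum} uses independence of the increments, which is lost under the tilted measures.

\begin{question}
Is $\Lambda$ always of class $C^2$ on a neighborhood of $0$?
\end{question}

\subsubsection{Proper spaces}
We do not claim that the spaces constructed for Theorem \ref{thm.sharp} are proper.

\begin{question}
Does Theorem \ref{thm.sharp} remain true if the action is required to be properly discontinuous and cocompact on a proper geodesic space?
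\end{question}

\end{document}
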